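\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[hcentering,vcentering,total={5.9in,8.2in}]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^2_+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Bypass in the Middle, by Sliding a Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farias and Fern\'andez showed that a family of bypasses can be contracted when one bypass avoids all of its members away from the attaching arc. We give a direct proof, valid for all the usual characteristic foliations on a bypass, in which the homotopy comes from an explicit Hamiltonian. We also show that, for the foliation used in the original statement, the hypothesis forces the family to be constant.
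\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Honda introduced bypasses as the elementary moves between convex surfaces, and many classification results for tight contact structures and Legendrian knots rest on finding them \cite{EtnyreHonda,Honda,HondaGluing}. Less is known about their uniqueness. Farias and Fern\'andez \cite{FF} proved that bypasses with a common attaching arc can be deformed into one another, in families, provided that one further bypass misses all of them. From this they deduced several $h$-principles in the complement of an overtwisted disk. Disjointness plays the same role for overtwisted disks themselves \cite{Dymara,Vogel}.

The proof in \cite{FF} has two stages. First, Honda's triviality lemma \cite{HondaGluing} and a fibration of contactomorphism groups show that trivial bypasses form a contractible space. Then each member of the family is enclosed, together with the extra bypass, in a ball that is tight by Giroux's criterion, and the isotopies found in these balls are assembled with Weiss's microfibration lemma \cite{Weiss}. In this note both stages are replaced by a formula.

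\subsection{Main result}
Let $\Sigma$ be a convex surface in a cooriented contact $3$-manifold $(M,\xi)$. Write $a$ for the diameter of the upper half-disk $\D$, $h$ for its semicircle, $o$ for its center and $c_\pm$ for its corners. Fix a \emph{bypass foliation} $\F$ on $\D$ (see \ref{sub:bypasses}). The one used in \cite{FF}, denoted $\F_B$, has four singular points: elliptic ones at $c_-$, $o$ and $c_+$, and a hyperbolic one on $h$. A \emph{bypass embedding} is an embedding $b:\D\to M$ with characteristic foliation exactly $\F$ and $b^{-1}(\Sigma)=a$, whose attaching arc $\gamma=b(a)$ ends on the dividing set of $\Sigma$.

Fix such a $b$. Let $\B_\gamma$ be the space of bypass embeddings that equal $b$ near $a$. Let $\B^b_\gamma\subseteq\B_\gamma$ consist of those $\hat b$ for which some open neighborhood $U\subseteq\D$ of $a$ satisfies\footnote{In \cite{FF} the second condition is written with $U$ in place of $\overline U$. Our version only enlarges $\B^b_\gamma$.}
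\begin{equation}\label{eq:disjoint}
\hat b=b\ \text{ on }\overline U,\qquad \hat b(\D\setminus\overline U)\cap b(\D\setminus\overline U)=\emptyset .
\end{equation}
Equivalently, $\hat b=b$ on $\overline U$ and $\hat b^{-1}(b(\D))=\overline U$.

\begin{theorem}[Bypass in the Middle {\cite[Theorem 1.1]{FF}}]\label{thm:FF}
For $\F=\F_B$, the space $\B^b_\gamma$ contracts to a point inside $\B_\gamma$.
\end{theorem}

We give two independent arguments. The first constructs the homotopy, whatever the foliation. As in \cite{FF}, it deals with compact parameter spaces $K$. A \emph{family} $b^k\in\B_\gamma$, $k\in K$, is understood to be $C^\infty$-continuous and to equal $b$ on a common neighborhood of $a$. We say that $\hat b$ meets $b$ \emph{in a collar} if \eqref{eq:disjoint} holds with $U$ connected and $\D\setminus\overline U$ connected or empty. This is the case of two half-disks that share a strip along $\gamma$ and then separate. The strip may vary within a family.

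\begin{theorem}\label{thm:main}
For any bypass foliation $\F$, a family of bypass embeddings that meet $b$ in collars is homotopic in $\B_\gamma$ to the constant family $b$.
\end{theorem}

The idea is to follow one bypass on the left, follow a parallel copy of the other on the right, and slide the transition from one end to the other. In the front projection the transition is a step. If the step is steep, the half-disk climbs it only inside the region where the two bypasses coincide, so it can change from one to the other there. The step does not depend on the parameter, and so nothing has to be patched. The only tools are Reeb flows and Moser's trick.

\begin{remark}
The closest precedents for the sliding step are Honda's lemmas on trivial bypasses \cite{HondaGluing} and the bypass rotation of Honda, Kazez and Mati\'c \cite{HKM}. We use neither. Lemma \ref{lem:flat} is a case of Giroux's flexibility theorem \cite{Giroux,Honda}. We prove the version we need by the usual method, Moser's trick followed by Liouville rescaling (cf.\ \cite{CE}).
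\end{remark}

\subsection{Rigidity of the foliation $\F_B$}
The second argument is specific to $\F_B$ and takes half a page.

\begin{theorem}\label{thm:rigid}
For $\F=\F_B$ one has $\B^b_\gamma=\{b\}$.
\end{theorem}

This proves Theorem \ref{thm:FF} exactly as stated, with no condition on $U$ or on the parameter space. It also shows that the statement is degenerate for that foliation, which is why we prove Theorem \ref{thm:main} for all bypass foliations and without using Theorem \ref{thm:rigid}. For half of the standard overtwisted disk, for instance, $\B^b_\gamma$ contains the expected push-offs of $b$ (Remark \ref{rem:pushoff}).

\subsection{Outline}
Section \ref{sec:prelim} fixes conventions and neighborhoods. Section \ref{sec:main} constructs the sliding step (Theorem \ref{thm:step}) and deduces Theorem \ref{thm:main}. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid} and can be read first.

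\section{Preliminaries}\label{sec:prelim}

We define bypass foliations in \ref{sub:bypasses}, thicken a family of bypasses in \ref{sub:thick}, and recall the equations of a contact flow in \ref{sub:ham}. General references are \cite{Geiges,Honda}.

\subsection{Bypasses in contact $3$-manifolds}\label{sub:bypasses}
A singular foliation is a $1$-form $\lambda$ up to multiplication by positive functions. Given an area form $\omega$, it is directed by the vector field $Y$ with $i_Y\omega=\lambda$. The characteristic foliation of an embedding is given by the pull-back of a contact form. A \emph{bypass foliation} on $\D$ is tangent to the boundary and satisfies, for one of the two orientations:
\begin{enumerate}[label=(F\arabic*)]
\item $o$ is a nondegenerate sink that attracts every point outside $h$;
\item for each neighborhood of $o$, some defining form has $d\lambda>0$ outside it;
\item each corner is a nondegenerate source, or has a neighborhood in $h$ made of singular points.
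\end{enumerate}
Condition (F2) expresses convexity. If $\xi=\ker(f\,dt+\beta)$ near the half-disk, then $d(\beta/f)>0$ on $\{f>0\}$, and by (F1) the flow of $Y$ brings the dividing arc $\{f=0\}$ as close to $o$ as we wish. So the definition covers $\F_B$, Honda's foliations with more singular points on $h$ \cite{HondaGluing}, and the half overtwisted disk $\{z=0,\ r\le\pi,\ 0\le\theta\le\pi\}$ in $\ker(\cos r\,dz+r\sin r\,d\theta)$.

By (F3), backward orbits that start near a corner stay near it, even after $Y$ is extended past $h$. In the second case of (F3) this holds because $Y$ is locally an equation of $h$ times a field transverse to $h$, and has positive divergence.

\subsection{Thickenings}\label{sub:thick}
Fix a family $b^k$ and a compact neighborhood $N\subseteq\D$ of $a$ near which every $b^k$ equals $b$. We call the line containing $a$ the \emph{axis}. Enlarge $\Sigma$ slightly if $\gamma$ ends on $\partial\Sigma$. Choose a small arc around $o$ transverse to $\F$, and a defining form $\lambda$ with $d\lambda>0$ on and outside this arc.

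At the ends of $\gamma$ the surface $\Sigma$ is transverse to $\xi$. Near these points there is therefore a contact form whose restriction to $\Sigma$ is closed, that is, whose Reeb field is tangent to $\Sigma$. Up to constant factors it pulls back to $e^w\lambda$ with $w(c_\pm)=0$. Replace $\lambda$ by $e^{\kappa w}\lambda$, where $\kappa$ is a cutoff function at a small scale $r$ around the corners. This keeps $d\lambda$ positive, since $d(\kappa w)\wedge\lambda=O(r)$. We can now choose a contact form $\alpha$ with $b^*\alpha=\lambda$ whose Reeb field is tangent to $\Sigma$ near the ends of $\gamma$.

Let $E$ be the union of two small closed upper half-disks centered at the corners. Extend $b$ over $E$, sending the axis to the leaves of $\Sigma$ that prolong $\gamma$. Extend every $b^k$ in the same way, and put $\lambda=b^*\alpha$ on $E$. For small $E$ the extensions are embeddings that meet $\Sigma$ only along the axis.

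Slide the ends of our transverse arc backwards along the leaves into the interior of $E$. We obtain a transverse arc $\Gamma$, in the interior of $N$, that splits $\D$ into a half-disk $B\subseteq N$ and a rectangle $R$. The sides of $R$ are $h$, $\Gamma$ and two short segments of the axis. On $\hat R=R\cup(E\setminus\D)$ we have $d\lambda>0$. Multiply $\alpha$ by a constant so that $|\int_\Gamma\lambda|=1$.

By extending a conformal factor from each half-disk to $M$, choose contact forms $\alpha^k$, continuous in $k$, with $(b^k)^*\alpha^k=\lambda$ and with $\alpha^k=\alpha$ near $b(N\cup E)$. The \emph{thickening} $\Phi^k(x,t)$ of $b^k$ is the image of $b^k(x)$ under the time $t$ Reeb flow of $\alpha^k$. The Reeb field is transverse to the half-disk wherever $d\lambda>0$, so for small $\rho>0$:
\begin{enumerate}[label=(T\arabic*)]
\item $\Phi^k:\hat R\times[-\rho,\rho]\to M$ is an embedding and $(\Phi^k)^*\alpha^k=dt+\lambda$;
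\item over $N\cup E$, the map $\Phi^k$ does not depend on $k$;
\item $\Phi^k$ meets $\Sigma$ only over the axis, and meets $b(B)$ only over $\Gamma$.
\end{enumerate}
The claim about $\Sigma$ holds near the axis because the Reeb field is tangent to $\Sigma$ there, and elsewhere by compactness.

\subsection{Contact Hamiltonians}\label{sub:ham}
On $\R^3$, a function $H(q,p)$ generates the flow
\begin{equation}\label{eq:flow}
\dot q=-\partial_pH,\qquad \dot p=\partial_qH,\qquad \dot z=H-p\,\partial_pH,
\end{equation}
which preserves the contact form $dz-p\,dq$.

\section{The Bypass in the Middle Theorem}\label{sec:main}

We first show that a bypass can be moved onto another as soon as it misses a parallel copy of it. Theorem \ref{thm:main} then reduces to deciding on which side to take the copy.

\subsection{Sliding a step}
Let $b_0^k$ and $b_1^k$ be two families. Apply \ref{sub:thick} to their union to get thickenings $\Phi_0^k$ and $\Phi_1^k$.

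\begin{theorem}\label{thm:step}
There is $\eta_0>0$, depending only on $\lambda$, $N$, $\hat R$ and $\rho$, with the following property. If for some $\eta$ with $0<|\eta|<\eta_0$ we have
\[
b_1^k(R)\cap\Phi_0^k(R\times\{\eta\})=\emptyset\quad\text{for all }k\in K,
\]
then the two families are homotopic in $\B_\gamma$.
\end{theorem}

The proof takes place over the square $Q=[0,1]^2$ and the arch
\[
\Pi=\{(q,p)\in[0,1]\times[-1,1]\ :\ q\le3\delta\ \text{ or }\ q\ge1-3\delta\ \text{ or }\ p\ge1-\delta\},
\]
shown in Figure \ref{fig:step}. The next lemma, proved afterwards, provides the coordinates.

\begin{lemma}\label{lem:flat}
There is $\delta\in(0,\frac16)$ such that for every $\eps>0$ there are an embedding $\psi:Q\cup\Pi\to\hat R$ and a function $S$ on $Q\cup\Pi$ with
\begin{enumerate}[label=(\roman*)]
\item $\psi^*\lambda=-p\,dq+dS$ and $|S|<\eps$;
\item $\psi(Q)=R$ and $\psi(\Pi)\subseteq N\cup E$;
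\item $\psi^{-1}(\Gamma)=\{p=1\}$ and $\psi^{-1}(\mathrm{axis})=\{q=0\}\cup\{q=1\}$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,-1.2)--(1.2,-1.2)--(1.2,1.6)--(4.8,1.6)--(4.8,-1.2)--(6,-1.2)--(6,2)--(0,2)--cycle;
\draw (0,0) rectangle (6,2);
\draw[very thick] (0,0)--(2.6,0) .. controls (2.9,0) and (2.85,1.8) .. (3,1.8)
 .. controls (3.15,1.8) and (3.1,0) .. (3.4,0)--(5.1,0)
 .. controls (5.3,0) and (5.25,-0.9) .. (5.4,-0.9)
 .. controls (5.55,-0.9) and (5.5,0) .. (5.7,0)--(6,0);
\node at (0.6,0.8) {$\Pi$};
\node at (2,0.8) {$z\approx0$};
\node at (4,0.8) {$z\approx\eta$};
\begin{scope}[xshift=7.5cm]
\draw[->] (0,0)--(6.4,0) node[right] {$q$};
\draw[very thick] (0,0)--(2.6,0) .. controls (3.2,0) and (2.8,1) .. (3.4,1)--(5.1,1)
 .. controls (5.3,1) and (5.5,0) .. (5.7,0)--(6,0);
\node at (4.2,1.3) {$\eta$};
\node at (3.4,-0.3) {$s$};
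\end{scope}
\end{tikzpicture}
\caption{Left: the square $Q$, the arch $\Pi$ (shaded) and the arc $h$ after the flow. Right: the graph of $f_s$.}
\label{fig:step}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Fix a function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1-\delta]$ and $\chi=0$ near $[1,\infty)$. Put $C=2+\max|\chi'|$ and $\eta_0=\min(\delta,\rho/C)$. We treat $\eta>0$. For $\eta<0$, conjugate the flow below by $(q,p,z)\mapsto(1-q,p,-z)$.

By compactness there is $\eps\in(0,\eta/4)$ such that
\begin{equation}\label{eq:apart}
\Phi_1^k(R\times[-3\eps,3\eps])\cap\Phi_0^k(R\times[\eta-3\eps,\eta+3\eps])=\emptyset\quad\text{for all }k.
\end{equation}
Take $\psi$ and $S$ from Lemma \ref{lem:flat}. For $(q,p)\in Q\cup\Pi$ and $|z-S|\le\rho$, set
\[
\Psi_i^k(q,p,z)=\Phi_i^k\bigl(\psi(q,p),\,z-S(q,p)\bigr),\qquad i=0,1.
\]
These are contact embeddings for $dz-p\,dq$, and $\Psi_0^k=\Psi_1^k$ over $\Pi$ by (T2). On $R$ we have $b_i^k=\Psi_i^k\circ e$, where $e=(\psi^{-1},S\circ\psi^{-1})$ parametrizes the graph of $S$ over $Q$.

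\emph{The step.} Choose functions $f_s(q)$, depending smoothly on $s\in[2\delta,1-2\delta]$ and vanishing outside $[s-\delta,1-\delta]$, such that $f_s$
\begin{enumerate}[label=(\alph*)]
\item rises from $0$ to $\eta$ on $[s-\delta,s]$, with $f_s'\ge1$ wherever $\eps\le f_s\le\eta-\eps$ on this interval;
\item equals $\eta$ on $[s,1-2\delta]$;
\item falls back to $0$ on $[1-2\delta,1-\delta]$, with $f_s'\ge-1$.
\end{enumerate}
Let $\theta_{s,u}$, $u\in[0,1]$, be the flow \eqref{eq:flow} of
\[
H_s=\chi(p)f_s(q).
\]
It fixes all points near $q=0$, $q=1$ and $p=1$. Where $p\le1-\delta$, it moves points along straight lines with velocity $(0,f_s'(q),f_s(q))$. Hence a trajectory starting on $e(R)$ can leave $Q\times\R$ only into the right leg of $\Pi$, where by (c) it stays in $p\ge-1$. Along it $|z-S|\le 2\eps+(C-1)\eta<\rho$. So $\theta_{s,u}\circ e$ takes values in the domain of the $\Psi_i^k$.

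Let $W=[3\delta,1-3\delta]\times[0,1-\delta]$ be the closure of $Q\setminus\Pi$, and let $(q,p,z)$ be a point of $\theta_{s,1}(e(R))$ over $W$. Since $f_s'(q)\ge0$, its backward trajectory is a straight line, which starts at $(q,\,p-f_s'(q),\,z-f_s(q))\in e(R)$. Thus $f_s'(q)\le p<1$ and $|z-f_s(q)|<\eps$. By (a),
\begin{equation}\label{eq:gap}
\text{over }W,\text{ either }\quad |z|<2\eps\quad\text{ or }\quad|z-\eta|<2\eps .
\end{equation}

\emph{Changing bypasses.} Let $G^k$ be $\Psi_0^k$ on $\{z\ge\eta/2\}$ and $\Psi_1^k$ on $\{z<\eta/2\}$. The two maps agree over $\Pi$, so $G^k$ is a contact immersion off the slit $W\times\{\eta/2\}$. By \eqref{eq:gap}, the surface $\theta_{s,1}(e(R))$ misses this slit. Define
\[
\beta_s^k=G^k\circ\theta_{s,1}\circ e\ \text{ on }R,\qquad \beta_s^k=b\ \text{ on }B.
\]
This is an immersion with characteristic foliation $\F$. It is continuous in $(k,s)$ and equals $b$ near $a\cup B$.

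It is injective on $R$. Indeed, two points of $\theta_{s,1}(e(R))$ are sent to $M$ by one and the same embedding $\Psi_i^k$, unless both lie over $W$ and on opposite sides of the slit. In that case their images differ by \eqref{eq:gap}, \eqref{eq:apart} and $|S|<\eps$. By (T3) and (iii), $\beta_s^k(R)$ meets $b(B)$ only along $b(\Gamma)$, and $(\beta_s^k)^{-1}(\Sigma)=a$. Therefore $\beta_s^k\in\B_\gamma$.

\emph{The two ends.} For $s=2\delta$ we have $f_s=\eta$ over $W$, so $\beta_s^k=\Psi_0^k\circ\theta_{s,1}\circ e$ on $R$. The maps $\Psi_0^k\circ\theta_{s,u}\circ e$, $u\in[0,1]$, extended by $b$ on $B$, lie in $\B_\gamma$ and join this family to $b_0^k$. For $s=1-2\delta$ we have $f_s=0$ over $W$, and the maps $\Psi_1^k\circ\theta_{s,u}\circ e$ likewise join $\beta_s^k$ to $b_1^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $\phi_\tau$ be the flow of the field $Y$ with $i_Yd\lambda=\lambda$, so that $\phi_\tau^*\lambda=e^\tau\lambda$. Put $\mu=-p\,dq$. Identify $R$ with $Q$ so that $h=\{p=0\}$ and $\Gamma=\{p=1\}$. Extend the identification to a neighborhood of the segments $\{0,1\}\times[-1,0]$ in $[0,1]\times[-1,1]$, sending these segments to short pieces of the axis beyond the corners. The field $Y$ points outwards along $p=\pm1$. Parametrizing these arcs by the integral of $\lambda$, and using the time of $\phi$ as $\log|p|$, we may assume that $\lambda=\mu$ near $p=\pm1$.

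Put $\lambda_u=\mu+u(\lambda-\mu)$ and define $V_u$ by $i_{V_u}d\lambda_u=\mu-\lambda$. This field vanishes near $p=\pm1$. It is tangent to $p=0$, $q=0$ and $q=1$, because both forms restrict to zero on these lines. Its time one map $\psi_0$ therefore preserves $Q$ and, for small $\delta$, is defined on $Q\cup\Pi$. By Cartan's formula $\psi_0^*\lambda=\mu+dS_0$, with $S_0=0$ near $p=\pm1$.

The sides $q=0$ and $q=1$ flow backwards into the corners. By (F3), for small $\delta$ the whole backward orbit of the two legs of $\psi_0(\Pi)$ stays in $E$. For small $\delta$, moreover, the orbits leaving through $p=-1$ follow the axis out of $\hat R$ without meeting the legs again, and $\phi_{\log p}(\Gamma)\subseteq N$ for $1-\delta\le p\le1$. Fix such a $\delta$. For large $\tau$ set
\[
\psi(q,p)=
\begin{cases}
\phi_{-\tau}\bigl(\psi_0(q,e^\tau p)\bigr),& |p|\le e^{-\tau},\\
\phi_{\log|p|}\bigl(\psi_0(q,p/|p|)\bigr),& |p|\ge e^{-\tau}.
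\end{cases}
\]
The two formulas fit together smoothly because $\psi_0^*\lambda=\mu$ near $p=\pm1$. By the choice of $\delta$, the map $\psi$ is an embedding satisfying (ii) and (iii). Finally $\psi^*\lambda=\mu+dS$, where $S=e^{-\tau}S_0(q,e^\tau p)$ for $|p|\le e^{-\tau}$ and $S=0$ elsewhere. This gives (i) when $\tau$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A bypass that meets $b$ in a collar leaves it on a definite side, and so it misses the parallel copies on the other side. Within a family, the side can change only by passing through $b$. The following lemma, which involves no contact geometry, makes this precise.

\begin{lemma}\label{lem:sides}
Let $b^k$ be a family that meets $b$ in collars, and let $\Phi$ be a thickening of $b$. Then $K$ is a union of closed sets $K_+$ and $K_-$, with $K_+\cap K_-=\{k:b^k=b\}$, such that for all small $\eta>0$
\[
b^k(\D)\cap\Phi(R\times\{\mp\eta\})=\emptyset\quad\text{for all }k\in K_\pm .
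\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $K$ by its image in $\B_\gamma$ together with $b$, so that each embedding has a single thickening. Put $m^k=b^k$ for $k\in K_+$ and $m^k=b$ for $k\in K_-$. This is a continuous family. Apply Theorem \ref{thm:step} to the pair $(b,m^k)$ with height $-\eta$, and to the pair $(m^k,b^k)$ with height $\eta$. For each pair and each $k$ there are two cases. Either the two embeddings are equal, and the hypothesis holds by (T1), or the pair is $(b,b^k)$, and the hypothesis is Lemma \ref{lem:sides}. Hence $b^k$ is homotopic to $m^k$, and $m^k$ to $b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sides}]
Let $A^k$ be the set $\overline U$ of \eqref{eq:disjoint} for $b^k$. Along $A^k$ the maps $b^k$ and $b$ have the same derivatives. For small $|t|$, extend $\Phi$ to a smooth tubular neighborhood of a slight enlargement of $b(\D)$.

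Fix $k_0$. For $k$ near $k_0$ and $x$ near $A^{k_0}$ we can write
\[
b^k(x)=\Phi(g^k(x),t^k(x)),
\]
where $g^k$ is $C^1$-close to the identity and equals it near $a$. Let $V\subseteq\D$ be a small connected open neighborhood of $A^{k_0}$. For $k$ near $k_0$ the set $b^k(\D\setminus V)$ stays uniformly away from $b(\D)$. In particular $A^k\subseteq V$. If $b^k\ne b$, the connected open sets $V$ and $\D\setminus A^k$ cover the half-disk, so $V\setminus A^k$ is connected by Mayer--Vietoris.

Where $|g^k|\le1$, that is, where $g^k$ takes values in $\D$, the height $t^k$ vanishes only on $A^k$. To deal with the other points, which are close to $h$, let $r^k(x)$ be the first point with $|g^k|\le1$ on the segment from $x\in V$ to $o$. Near $h$ the function $|g^k|$ is strictly monotone along radii, so $r^k(x)$ is close to $x$ and continuous in $(k,x)$. If $r^k(x)\ne x$, then $|g^k(r^k(x))|=1>|r^k(x)|$, and so $r^k(x)\notin A^k$. Thus $t^k\circ r^k$ has no zeros on $V\setminus A^k$, and has constant sign there.

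This sign can be read arbitrarily near $A^k$, so it does not depend on $k_0$ or $V$. It is locally constant on $\{k:b^k\ne b\}$. Let $K_\pm$ consist of the $k$ with sign $\pm$, together with those for which $b^k=b$. These sets are closed. If $k$ is near $k_0$ and $b^k(x)\in\Phi(R\times\{t\})$ with $t\neq0$ small, then $x\in V\setminus A^k$ and $r^k(x)=x$, so $t$ has the sign just defined. Compactness of $K$ gives a uniform bound on $\eta$.
\end{proof}

\section{Rigidity of the foliation $\F_B$}\label{sec:rigid}

Pushing a surface to one side moves the leaves of its characteristic foliation in a definite direction. This is the classical monotonicity of holonomy in a contact manifold, see \cite{ET}. For $\F_B$ the leaves are held in place at both ends, so no such push is possible.

\begin{proof}[Proof of Theorem \ref{thm:rigid}, and hence of Theorem \ref{thm:FF}]
Let $\hat b$ satisfy \eqref{eq:disjoint} for an arbitrary $U$, and put $D=b(\D)$. Apart from the separatrices of the hyperbolic point, every leaf of $\F_B$ runs from a corner to $o$. The leaves from a given corner to $o$ form an interval, which begins with one half of $a$. Those contained in $\overline U$ form a closed subset of this interval, and it includes all leaves near the first one. It suffices to show that this subset is open. Then $\overline U$ is dense, so $\overline U=\D$ and $\hat b=b$.

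Let $\ell_0\subseteq\overline U$ be one of these leaves, not contained in $a$. Choose a compact arc $J_0\subseteq\ell_0$ whose ends are very close to the corner and to $o$. Every nearby leaf $\ell$ consists of an arc $J$ close to $J_0$ and two closed tails in $U$.

Near $b(J_0)$ take coordinates $(x,y)$ on $D$ in which the leaves are the lines $y=\mathrm{const}$. Extend them to be constant along a vector field tangent to $\xi$ and transverse to $D$. Then $\xi=\ker(dy-z\,dx)$ for a function $z$ that vanishes on $D$. By the contact condition $(x,y,z)$ are coordinates near $b(J_0)$, and in them $D=\{z=0\}$.

The maps $\hat b$ and $b$ have the same derivatives along $J_0\subseteq\overline U$. So for $\ell$ near $\ell_0$ the Legendrian arc $\hat b(J)$ is a graph $x\mapsto(x,y(x),y'(x))$. At its endpoints, and at every critical point of $y$, this arc lies on $D$. By \eqref{eq:disjoint} such a point is $\hat b(v)=b(v)$ for some $v\in\ell$, so there $y$ takes the constant value that it has on $b(J)$. Hence the maximum and the minimum of $y$ coincide, and $y'=0$ identically. Thus $\hat b(J)\subseteq D$, and $\ell\subseteq\overline U$.
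\end{proof}

\begin{remark}\label{rem:pushoff}
For the half overtwisted disk the leaves start at all points of $h$, where they are free to move. Away from $o$ this bypass is $\{z=0,\ p\ge0\}$ in coordinates with $\xi=\ker(dz-p\,dq)$. Let $H=\chi(p)f(q)$, with $\chi$ a nonincreasing cutoff function and $f\geq 0$ a small bump function. The flow \eqref{eq:flow} has $\dot z>0$ where $H>0$ and fixes all other points. It therefore produces bypasses different from $b$ that meet $b$ in a collar.

Theorem \ref{thm:step} is not degenerate for any foliation, $\F_B$ included. Its hypothesis is an open condition, and it allows the two bypasses to cross.
\end{remark}

\end{document}
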